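\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}

\begin{document}

\title{Tree-valued absolutely minimal Lipschitz extensions: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Naor and Sheffield that a Lipschitz mapping from a closed subset of a length space into a metric tree has a unique absolutely minimal Lipschitz extension. Existence and uniqueness both follow from one elementary comparison estimate. The proof does not rely on the real-valued theory, and it does not need the length space to be locally compact.
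\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d_X)$ and $(Z,d_Z)$ be metric spaces. Given $u:X\to Z$ and $S\subseteq X$, write $\Lip_S(u)$ for the least $L\ge 0$ such that $u$ is $L$-Lipschitz on $S$. Suppose that $Y\subseteq X$ is closed and that $f:Y\to Z$ is Lipschitz. A Lipschitz extension $u:X\to Z$ of $f$ is an {\bf absolutely minimal Lipschitz extension} (AMLE) if
$$
\Lip_U(u)\le \Lip_U(v)
$$
whenever $U\subseteq X\setminus Y$ is open and $v:X\to Z$ is a Lipschitz mapping that equals $u$ off $U$.

We prove the following.

\begin{theorem}\label{thm:main}
Suppose that $X$ is a length space, $Y\subseteq X$ is nonempty and closed, and $T$ is a metric tree. Then each Lipschitz mapping $f:Y\to T$ has exactly one AMLE $u:X\to T$.
\end{theorem}

Here a {\bf length space} is a metric space in which any two points are joined by paths of length arbitrarily close to their distance. A {\bf metric tree} is a finite combinatorial tree whose edges are intervals of arbitrary positive lengths, with its path metric.

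For real-valued functions on $\R^n$, AMLEs were introduced by Aronsson~\cite{Aro67}, and their uniqueness is due to Jensen~\cite{Jen93}. For real-valued functions on a length space, see~\cite{Mil99,Juu02} for existence and~\cite{PSSW09} for uniqueness. Theorem~\ref{thm:main} is due to Naor and Sheffield~\cite{NS12}, who assumed for the existence part that $X$ is locally compact, and conjectured that this assumption can be removed.

The uniqueness proof in~\cite{NS12} lifts the problem to an $\R$-tree covering $X$, uses a homotopy argument to produce two real-valued functions, and then applies the tug-of-war theory of~\cite{PSSW09}. The existence proof solves a discrete problem on finite graphs approximating $X$ and passes to a limit by compactness. Both rest on a characterization of tree-valued AMLEs that builds on~\cite{CD07}. Our purpose is to replace this by a short direct argument. Apart from elementary properties of paths and trees, it uses only the classical facts recalled next.

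\subsection{Background on injective metric spaces}

A nonempty metric space $Z$ is {\bf injective} if every $1$-Lipschitz mapping into $Z$ from a subset of a metric space extends to a $1$-Lipschitz mapping on the whole space. Equivalently~\cite{AP56}, any family of closed balls in $Z$ with centers $z_i$ and radii $r_i$ satisfying $d_Z(z_i,z_j)\le r_i+r_j$ has a common point. Metric trees are injective, as are all complete $\R$-trees; see~\cite[Sec.~2]{Lan13} for proofs of these statements. The following theorem goes back to Sine and Soardi~\cite{Sin79,Soa79}; see also~\cite{Bai88}.

\begin{theorem}\label{thm:fixed}
Every $1$-Lipschitz mapping $A$ of a bounded injective metric space into itself has a fixed point.\footnote{The standard proof is short. By the ball intersection property and Zorn's lemma, there is a minimal set $K$ among the nonempty $A$-invariant intersections of closed balls. The intersection of all closed balls containing $A(K)$ is such a set and lies in $K$, so every closed ball containing $A(K)$ contains $K$. Hence the set $C$ of points of $K$ that are within $\frac12\diam K$ of all points of $K$ is $A$-invariant. It is an intersection of closed balls, and it is nonempty by the ball intersection property. So $C=K$, which forces $\diam K=0$.}
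\end{theorem}

From now on $X,Y,T,f$ are as in Theorem~\ref{thm:main}. As is well known, a Lipschitz extension $u$ of $f$ is an AMLE if and only if
\begin{equation}\label{eq:boundary}
\Lip_{\overline U}(u)\le \Lip_{\partial U}(u)\qquad\text{for every open } U\subseteq X\setminus Y.
\end{equation}
Indeed, Lipschitz constants on $U$ and on $\overline U$ agree, and every competitor $v$ equals $u$ on $\partial U$, so~\eqref{eq:boundary} is sufficient. Conversely, extend $u|_{\partial U}$ to $\overline U$ without increasing its Lipschitz constant, and use $u$ off $U$. The resulting mapping is Lipschitz, because every path from $U$ to $X\setminus U$ meets $\partial U$. Taking it as the competitor gives~\eqref{eq:boundary}.

\subsection{Convexity at a fixed scale}

Let $B(x,s)$ denote the closed ball in $X$ with center $x$ and radius $s\ge0$. Given $r>0$ and an open $\Omega\subseteq X$, say that $u:X\to T$ is {\bf $r$-convex} on $\Omega$ if
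\begin{equation}\label{eq:convex}
2\sup_{y\in B(x,r)}d_T(t,u(y))\le d_T(t,u(x))+\sup_{y\in B(x,2r)}d_T(t,u(y))
\end{equation}
whenever $B(x,2r)\subseteq \Omega$ and $t\in T\setminus u(B(x,2r))$. Theorem~\ref{thm:main} will follow quickly from three statements about this notion, proved in Sections~\ref{sec:convex}, \ref{sec:unique} and~\ref{sec:exist} respectively.

\begin{proposition}\label{prop:convex}
An AMLE of $f$ is $r$-convex on $X\setminus Y$ for all sufficiently small $r>0$.
\end{proposition}

\begin{proposition}\label{prop:compare}
Let $\Omega\subsetneq X$ be open and let $L,r>0$. If $u,v:X\to T$ are $L$-Lipschitz, are $r$-convex on $\Omega$, and agree on $\partial\Omega$, then $d_T(u(x),v(x))\le 7Lr$ for all $x\in\Omega$.
\end{proposition}

\begin{proposition}\label{prop:construct}
The mapping $f$ has an extension $u:X\to T$ with $\Lip_X(u)=\Lip_Y(f)$ that is $2^{-n}$-convex on $X\setminus Y$ for every $n\in\N$.
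\end{proposition}

Proposition~\ref{prop:compare} is used three times. It gives uniqueness. It shows that our approximate solutions form a Cauchy sequence, so that no compactness is needed. Finally, it shows that their limit is absolutely minimal.

Several ingredients are adapted from earlier work. Testing $u$ against the functions $d_T(t,\cdot)$ is the idea behind the $T$-comparison property of~\cite{NS12}. Proposition~\ref{prop:convex} is a local form of one implication in~\cite[Sec.~2]{NS12}, and our proof shares with that one the plan of steepening a distance function and treating the branches at a vertex separately. For real-valued functions, the convexity of suprema over balls comes from comparison with cones~\cite{CEG01,Cra08}. Armstrong and Smart~\cite{AS10} used it to prove Jensen's theorem, by a two-stage maximization that they took from Le~Gruyer~\cite{LeG07}. Their argument is the model for Proposition~\ref{prop:compare}. What we add is a second stage that makes sense in a tree, and a weight that makes the first stage work when $X$ is unbounded. The weight plays the role of the restriction to points of large slope in~\cite{PSSW09}. Our approximate solutions are tree-valued versions of the harmonious extensions of Le~Gruyer and Archer~\cite{LA98}. Proving minimality by solving the problem again with data on $\partial U$ follows~\cite{LeG07}.

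\begin{remark}
{\em The finiteness of $T$ is used only for Proposition~\ref{prop:convex}. The existence proof therefore applies without change when $T$ is any bounded complete $\R$-tree. Naor and Sheffield also conjectured uniqueness for bounded $\R$-trees, and we make no claim about that.}
\end{remark}

\subsection{Notation and elementary facts}

For a bounded Lipschitz $g:X\to\R$ write $g^s(x)\eqdef\sup_{B(x,s)}g$. Since $X$ is a length space, a closed ball of positive radius is the closure of the corresponding open ball, and is connected. Moreover, if $d_X(x,y)<s+s'$ then $B(x,s)$ meets $B(y,s')$. It follows that
\begin{equation}\label{eq:semigroup}
(g^s)^{s'}=g^{s+s'}\qquad (s,s'\ge 0).
\end{equation}
If $U\subsetneq X$ is open and $y\in U$, then $\partial U\ne\emptyset$ and $d_X(y,\partial U)=d_X(y,X\setminus U)$.

The geodesic joining $t,t'\in T$ is denoted $[t,t']$. A connected subset of $T$ contains the geodesic between any two of its points. The nearest point projection onto $[t,t']$ is locally constant off $[t,t']$, and it determines the value of $d_T(t,\cdot)-d_T(t',\cdot)$. Hence
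\begin{equation}\label{eq:gate}
d_T(t,\cdot)-d_T(t',\cdot)\ \text{ is constant on each connected set that misses } [t,t'].
\end{equation}

\section{Convexity from absolute minimality}\label{sec:convex}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Let $u$ be an AMLE of $f$, and take $r$ so small that every edge of $T$ is longer than $4r\,\Lip_X(u)$. Fix a ball $B=B(x,2r)\subseteq X\setminus Y$ and a point $t\notin u(B)$. The connected set $u(B)$ contains at most one vertex of $T$. Let $p$ be that vertex, or any point of $u(B)$ if there is none.

By a {\em branch} we mean a component of $T\setminus\{p\}$ that does not contain $t$. Put
$$
g(y)\eqdef d_T(t,u(y))-d_T(t,u(x)),\qquad \rho(y)\eqdef d_X(x,y).
$$
For $y,z\in B$,
\begin{equation}\label{eq:aligned}
d_T(u(y),u(z))=|g(y)-g(z)|\quad\text{unless $u(y)$ and $u(z)$ lie in different branches.}
\end{equation}
Indeed, the median of $t,u(y),u(z)$ belongs to $u(B)$, so it is not $t$. If it is $u(y)$ or $u(z)$ then the equality holds. Otherwise it separates the three points from one another, so it is a vertex, and hence it is $p$.

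Let $a\eqdef g^{2r}(x)/(2r)\ge0$, and let $b$ be the least nonnegative number with $g\le b\rho$ on $B$. It suffices to show that $b\le a$, for then $2g^r(x)\le 2ar=g^{2r}(x)$, which is~\eqref{eq:convex}. Suppose that $a<b$, and choose $c\in(a,b)$ so close to $b$ that
\begin{equation}\label{eq:c}
2a(b-c)\le (c-a)(b-a).
\end{equation}
For $\lambda\in\{a,c\}$ let $W_\lambda\eqdef\{y\in B:\ g(y)>\lambda\rho(y)\}$. This set is nonempty and omits $x$. Since $g\le 2ar$ on $B$, it also omits the points with $\rho=2r$. So $W_\lambda$ is open, and $g=\lambda\rho$ on $\partial W_\lambda$.

\begin{claim}\label{claim:branch}
If $y\in \overline{W_c}$ and $u(y)$ lies in a branch, then $d_T(u(y),p)\le a\,d_X\big(y,u^{-1}(p)\big)$.
\end{claim}

\begin{proof}
By continuity we may assume that $y\in W_c$. Let $J$ be the branch containing $u(y)$, let $U\eqdef W_a\cap u^{-1}(J)$, and let $h$ be the value of $g$ on $u^{-1}(p)$. On $\overline U$ we have $g\ge a\rho$ and $g-h=d_T(u(\cdot),p)\ge0$. At each point of $\partial U$ one of these inequalities is an equality, so
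\begin{equation}\label{eq:max}
g=\max\{a\rho,h\}\quad\text{on }\partial U.
\end{equation}
By~\eqref{eq:aligned}, $u$ is $a$-Lipschitz on $\partial U$. By~\eqref{eq:boundary}, $u$, and therefore $g$, is $a$-Lipschitz on $\overline U$.

Put $\delta\eqdef d_X(y,X\setminus U)\in(0,\rho(y)]$. Moving from $y$ toward $x$, we find points $w\in U$ with $d_X(y,w)<\delta$ and $\rho(w)$ arbitrarily close to $\rho(y)-\delta$. They satisfy $g(y)\le g(w)+a\delta\le b\rho(w)+a\delta$, so
$$
c\rho(y)<g(y)\le b(\rho(y)-\delta)+a\delta.
$$
Thus $(b-a)\delta\le (b-c)\rho(y)$. By~\eqref{eq:c} this gives $2a\delta\le(c-a)\rho(y)$, and hence
$$
g(y)-a\delta>c\rho(y)-a\delta\ge a(\rho(y)+\delta).
$$
On the other hand, applying~\eqref{eq:max} at points of $\partial U$ whose distance from $y$ tends to $\delta$ gives
$$
g(y)-a\delta\le\max\{a(\rho(y)+\delta),h\}.
$$
Consequently $d_T(u(y),p)=g(y)-h\le a\delta$. The claim follows because $u^{-1}(p)\subseteq X\setminus U$.
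\end{proof}

Now take $y,z\in\partial W_c$. If $u(y)$ and $u(z)$ lie in different branches, then every path from $y$ to $z$ meets $u^{-1}(p)$, and Claim~\ref{claim:branch} yields $d_T(u(y),u(z))\le a\,d_X(y,z)$. Otherwise~\eqref{eq:aligned} yields $d_T(u(y),u(z))=c|\rho(y)-\rho(z)|\le c\,d_X(y,z)$. So $u$ is $c$-Lipschitz on $\partial W_c$, and by~\eqref{eq:boundary} also on $\overline{W_c}$.

Finally, fix $y\in W_c$. Any path from $y$ to $x$, of length $\ell$ say, meets $\partial W_c$ at some point $w$. Then
$$
g(y)\le g(w)+c\,d_X(w,y)=c\big(\rho(w)+d_X(w,y)\big)\le c\ell.
$$
Letting $\ell\to\rho(y)$ gives $g(y)\le c\rho(y)$, contrary to $y\in W_c$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

Let $u,v,\Omega$ be as in Proposition~\ref{prop:compare}. After rescaling $d_X$ and $d_T$, we may assume that $L=r=1$. Fix a root $o\in T$ and define bounded functions on $\Omega$ by
\begin{align*}
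\Delta(x)&\eqdef d_T(u(x),v(x)), & D(x)&\eqdef \sup_{y,z\in B(x,1)}d_T(u(y),v(z)),\\
\alpha(x)&\eqdef\sup_{y\in B(x,1)}d_T(u(y),v(x))-\Delta(x), & \beta(x)&\eqdef\sup_{z\in B(x,1)}d_T(u(x),v(z))-\Delta(x),\\
H_u(x)&\eqdef\sup_{y\in B(x,1)}d_T(o,u(y)), & H_v(x)&\eqdef\sup_{z\in B(x,1)}d_T(o,v(z)),
\end{align*}
and $H\eqdef\max\{H_u,H_v\}$. Note that $\alpha,\beta\ge 0$ and $\Delta\le D\le\Delta+2$.

Informally, $\alpha$ is the rate at which $u$ can move away from $v$, and $\beta$ is the rate at which $v$ can move away from $u$. The next lemma moves $x$ one step in the direction that realizes $\alpha$. Its counterpart with $u,\alpha$ and $v,\beta$ interchanged holds by symmetry.

\begin{lemma}\label{lem:step}
Suppose that $x\in\Omega$ and $\Delta(x)>5$. Then $D(x)=\Delta(x)+\alpha(x)+\beta(x)$, and for each $\eta>0$ there is $x'\in\Omega$ such that
\begin{enumerate}
\item[(i)] $\alpha(x')\ge\alpha(x)-\eta$;
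\item[(ii)] $D(x')\ge D(x)+\alpha(x)-\beta(x)-\eta$;
\item[(iii)] if $H(x)=H_u(x)$, then $H(x')\ge H(x)+\alpha(x)-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $d_T(u(\cdot),v(\cdot))$ is $2$-Lipschitz and vanishes on $\partial\Omega$, so $B(x,2)\subseteq\Omega$. Put
$$
\varphi(y)\eqdef d_T(u(y),v(x))-\Delta(x),\qquad \psi(z)\eqdef d_T(u(x),v(z))-\Delta(x),
$$
so that $\varphi^1(x)=\alpha(x)$, $\psi^1(x)=\beta(x)$ and $\varphi(x)=\psi(x)=0$. Let $S$ be the closed ball of radius $2$ about $u(x)$ in $T$. It is connected and contains $u(B(x,2))$. For $z\in B(x,2)$ the geodesic $[v(x),v(z)]$ misses $S$, so~\eqref{eq:gate} gives
\begin{equation}\label{eq:split}
d_T(u(y),v(z))=\Delta(x)+\varphi(y)+\psi(z)\qquad\text{for all } y,z\in B(x,2).
\end{equation}
In particular $D(x)=\Delta(x)+\alpha(x)+\beta(x)$.

By~\eqref{eq:convex} with $t=v(x)$ we have $\varphi^2(x)\ge2\alpha(x)$. So by~\eqref{eq:semigroup} there is $x'\in B(x,1)$ with $\varphi^1(x')\ge 2\alpha(x)-\eta$. Also $\varphi(x')\le\alpha(x)$ and $\psi^1(x')\ge\psi(x)=0$. Now~\eqref{eq:split} gives
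$$
\alpha(x')=\varphi^1(x')-\varphi(x')\ge\alpha(x)-\eta,\qquad D(x')=\Delta(x)+\varphi^1(x')+\psi^1(x')\ge\Delta(x)+2\alpha(x)-\eta,
$$
which are (i) and (ii).

If $H(x)=H_u(x)$ then $d_T(o,v(x))\le d_T(o,u(x))+1$. By the triangle inequality, every $q\in[o,v(x)]$ then satisfies
$$
2d_T(q,u(x))\ge \Delta(x)+d_T(o,u(x))-d_T(o,v(x))>4.
$$
Thus $[o,v(x)]$ misses $S$, and~\eqref{eq:gate} shows that $d_T(o,u(\cdot))=d_T(o,u(x))+\varphi$ on $B(x,2)$. Therefore $H_u(x')-H_u(x)=\varphi^1(x')-\varphi^1(x)\ge\alpha(x)-\eta$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
We first show that the function
$$
P\eqdef\max\{\alpha,\beta\}\cdot(D-7)
$$
is nonpositive on $\Omega$. Suppose instead that $P_*\eqdef\sup_\Omega P>0$. The closure of $\{(P(x),H(x)):\ x\in\Omega\}$ in $\R^2$ is compact. Let $H_*$ be the largest number such that $(P_*,H_*)$ belongs to it, and choose $x_n\in\Omega$ with $P(x_n)\to P_*$ and $H(x_n)\to H_*$. Passing to a subsequence, we may assume that $\alpha(x_n),\beta(x_n),D(x_n)$ converge to limits $\alpha_*,\beta_*,D_*$, and that $P(x_n)>0$ for all $n$. Then $D(x_n)>7$, so $\Delta(x_n)>5$. Let $x_n'$ be given by Lemma~\ref{lem:step} with $x=x_n$ and $\eta=1/n$.

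If $\alpha_*\ge\beta_*$, then $P_*=\alpha_*(D_*-7)$ with both factors positive, and (i) and (ii) imply that
\begin{equation}\label{eq:gain}
\liminf_{n\to\infty}P(x_n')\ge\alpha_*(D_*-7+\alpha_*-\beta_*)=P_*+\alpha_*(\alpha_*-\beta_*).
\end{equation}
This rules out $\alpha_*>\beta_*$, and $\beta_*>\alpha_*$ is ruled out symmetrically. Hence $\alpha_*=\beta_*>0$. Interchanging $u$ and $v$ if necessary and passing to a further subsequence, we may assume that $H(x_n)=H_u(x_n)$ for all $n$. Then $P(x'_n)\to P_*$ by~\eqref{eq:gain}, while $\liminf_{n\to\infty} H(x_n')\ge H_*+\alpha_*$ by (iii). This contradicts the choice of $H_*$. So $P\le0$ on $\Omega$.

If $x\in\Omega$ and $\Delta(x)>7$, it follows that $\alpha(x)=\beta(x)=0$. By Lemma~\ref{lem:step} we then have $D(x)=\Delta(x)$, so $\Delta\le\Delta(x)$ on $B(x,1)$. Applying this at each of two nearby points shows that $\Delta$ is locally constant on the open set $\{x\in\Omega:\ \Delta(x)>7\}$. Thus for each $\kappa>7$ the set $\{x\in\Omega:\ \Delta(x)=\kappa\}$ is open. It is also closed in $X$, since $u=v$ on $\partial\Omega$. As $X$ is connected and $\Omega\ne X$, it is empty.
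\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:convex}, any two AMLEs of $f$ are $r$-convex on $X\setminus Y$ for all small $r$. Apply Proposition~\ref{prop:compare} with $\Omega=X\setminus Y$ and let $r\to0$.
\end{proof}

\section{Existence}\label{sec:exist}

We will approximate the AMLE by mappings whose value at each point is the center of the image of a small ball around that point. We begin with a standard property of centers in trees.

\begin{lemma}\label{lem:center}
Let $S\subseteq T$ be nonempty and put $R(S)\eqdef\frac12\diam S$. There is a point $m(S)\in T$ such that
\begin{equation}\label{eq:center}
F_S(t)\eqdef\sup_{q\in S}d_T(t,q)=d_T(t,m(S))+R(S)\qquad\text{for all }t\in T.
\end{equation}
If $F_S\le F_{S'}+\lambda$ and $F_{S'}\le F_S+\lambda'$ on $T$, then $d_T(m(S),m(S'))\le(\lambda+\lambda')/2$.
\end{lemma}

\begin{proof}
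By injectivity, the closed balls of radius $R(S)$ centered in $S$ have a common point $m=m(S)$. Clearly $F_S(t)\le d_T(t,m)+R(S)$. For $q,q'\in S$, the four-point inequality in $T$ gives
$$
d_T(t,m)+d_T(q,q')\le\max\big\{d_T(t,q)+d_T(m,q'),\ d_T(t,q')+d_T(m,q)\big\}\le F_S(t)+R(S).
$$
Taking the supremum over $q,q'$ proves~\eqref{eq:center}. For the last assertion, evaluate the first hypothesis at $m(S')$ and the second at $m(S)$, and add the results using~\eqref{eq:center}.
\end{proof}

\begin{lemma}\label{lem:harmonious}
Suppose that $L\eqdef\Lip_Y(f)>0$ and let $\e>0$. There is an $L$-Lipschitz extension $u_\e:X\to T$ of $f$ that satisfies~\eqref{eq:convex} for every $t\in T$ whenever $r$ is a positive integer multiple of $\e$ and $B(x,2r)\subseteq X\setminus Y$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of all $L$-Lipschitz extensions of $f$ to $X$, with the supremum metric. It is nonempty and bounded, and we check that it is injective. Let $Q_0$ be a subset of a metric space $Q$ and let $\Phi:Q_0\to\mathcal L$ be $1$-Lipschitz. Give $Q\times X$ the metric $d_Q+Ld_X$. The mapping equal to $\Phi(q)(x)$ at $(q,x)\in Q_0\times X$ and to $f(y)$ at $(q,y)\in Q\times Y$ is well defined and $1$-Lipschitz. It therefore has a $1$-Lipschitz extension $G:Q\times X\to T$, and $q\mapsto G(q,\cdot)$ is the required extension of $\Phi$.

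Put $s(x)\eqdef\min\{\e,d_X(x,Y)\}$, and for $u\in\mathcal L$ define
$$
Au(x)\eqdef m\big(u(B(x,s(x)))\big).
$$
Then $Au=f$ on $Y$. Given $x,x'\in X$, set $\sigma\eqdef d_X(x,x')+s(x)-s(x')$, which is nonnegative because $s$ is $1$-Lipschitz. We have $B(x,s(x))\subseteq B(x',s(x')+\sigma)$. So by~\eqref{eq:semigroup}, each of the $L$-Lipschitz functions $g=d_T(t,u(\cdot))$ satisfies
$$
g^{s(x)}(x)\le g^{s(x')}(x')+L\big(d_X(x,x')+s(x)-s(x')\big).
$$
The same holds with $x$ and $x'$ interchanged, so $d_T(Au(x),Au(x'))\le Ld_X(x,x')$ by Lemma~\ref{lem:center}. Thus $A$ maps $\mathcal L$ into itself. Lemma~\ref{lem:center}, with $\lambda=\lambda'=\sup_X d_T(u,v)$, also shows that $\sup_X d_T(Au,Av)\le\sup_X d_T(u,v)$ for $u,v\in\mathcal L$. By Theorem~\ref{thm:fixed}, $A$ has a fixed point $u=u_\e$.

Let $r=k\e$ with $k$ a positive integer, and suppose that $B(x,2r)\subseteq X\setminus Y$. Fix $t\in T$, and write $g=d_T(t,u(\cdot))$ and $M_j=g^{j\e}(x)$. Take $1\le j<2k$ and any $y$ with $d_X(x,y)<j\e$. Then $s(y)=\e$, so the set $S=u(B(y,\e))$ has center $m(S)=u(y)$. Choose $w\in B(x,(j-1)\e)\cap B(y,\e)$. By~\eqref{eq:center},
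$$
M_{j+1}\ge F_S(t)=g(y)+R(S)\ge g(y)+d_T(u(y),u(w))\ge 2g(y)-g(w)\ge 2g(y)-M_{j-1}.
$$
Taking the supremum over $y$ gives $M_{j+1}+M_{j-1}\ge 2M_j$. So the sequence $M_0,\ldots,M_{2k}$ is convex, and in particular $2M_k\le M_0+M_{2k}$. This is~\eqref{eq:convex}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construct}]
If $f$ is constant, take $u$ to be constant. Otherwise let $u_\e$ be as in Lemma~\ref{lem:harmonious}. For $k\ge n$, both $u_{2^{-k}}$ and $u_{2^{-n}}$ are $2^{-n}$-convex on $X\setminus Y$. By Proposition~\ref{prop:compare}, their uniform distance is at most $7L2^{-n}$. Hence $u_{2^{-k}}$ converges uniformly, as $k\to\infty$, to an $L$-Lipschitz extension $u$ of $f$. For fixed $r=2^{-n}$, $x$ and $t$, inequality~\eqref{eq:convex} passes to the limit.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem~\ref{thm:main}]
Let $u$ be given by Proposition~\ref{prop:construct}, and let $U\subseteq X\setminus Y$ be nonempty and open. Apply Proposition~\ref{prop:construct} again, with $\partial U$ and $u|_{\partial U}$ in place of $Y$ and $f$. This gives $v:X\to T$ with $v=u$ on $\partial U$ and $\Lip_X(v)=\Lip_{\partial U}(u)$. Both $u$ and $v$ are $2^{-n}$-convex on $U$ for every $n$, so $u=v$ on $\overline U$ by Proposition~\ref{prop:compare}. Therefore $\Lip_{\overline U}(u)\le\Lip_{\partial U}(u)$, and $u$ is an AMLE of $f$ by~\eqref{eq:boundary}.
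\end{proof}

\end{document}
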